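# Near-Optimal Information Acquisition in Wireless Networks with Many Senders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The senders in a wireless network may pay to probe channels, in any adaptive order, and then transmit on a compatible set of channels, probed or not. This is Pandora's problem with nonobligatory inspection under an interference constraint. Approximation schemes have been known when the only constraint is a bound on the number of transmissions.

Polynomial time approximation schemes, measured against the optimal adaptive policy, are given for three standard models of interference. These are planar and minor-free conflict graphs of any degree, unit disk networks of any density with an arbitrarily small slack in the range, and shared resources whose graph has sublinear separators. The slack is shown to be necessary. Without it the unit disk problem is APX-hard, although it has an approximation scheme when information is free. The last two schemes also yield stable, near-optimal policies for senders with queues.

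## 1 Introduction

A sender that measures a channel before using it transmits more reliably, but each measurement has a price. Guha, Munagala and Sarkar [23] modeled this trade-off for one sender and computed a policy with at least $4/5$ of the optimal gain. They singled out networks with several nodes as the next question.

In a network, transmissions exclude one another. When all channel states are known, choosing among them is a weighted independent set or matching problem, and on planar and geometric networks it can be approximated to any accuracy [6, 17, 24]. We ask whether this remains true when the states must be bought. We show that it does, with one exception caused by the cost of information itself.

**Technical Hurdles and Contributions:** A probe at one sender changes which probes are worthwhile at every other, so the usual dynamic program is unavailable even when the conflict graph is a tree. Consider a strong link that conflicts with many weak ones. The typical values of the weak links average out, but their rare high values may decide whether the strong link is used. Searching for these values consumes probes that the weak links would rather schedule for their own purposes. The same interaction recurs at every level of the network.

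We show that a near-optimal policy can organize this interaction around a public plan of constant size. Lagrange multipliers then turn the remainder into independent problems of the same kind and of smaller depth.

A second hurdle appears when many channels compete for a few transmissions. Rewards and costs can then both be far larger than their difference, so discarding even a rare good outcome is unaffordable. We handle this by making large outcomes binding, at a threshold chosen by averaging.

**Summary of Contributions:** PTAS stands for polynomial time approximation scheme.

1. There is a randomized PTAS for conflict graphs that exclude a fixed minor, and more generally for classes that admit Baker's decomposition, when each link has a bounded number of channels (Section 4).

2. There is a PTAS for unit disk networks with a fixed number of frequencies, when the optimum is held to a range larger by a factor $1+\delta$. For $\delta=0$ the problem is APX-hard, even with two-state channels and at most 28 simultaneous transmissions (Sections 5 and 6).

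3. There is a PTAS when each channel uses a bounded number of resources of arbitrary capacity and the resource graph has strongly sublinear separators. This includes $b$-matching in planar graphs (Section 7).

4. The last two schemes give stable policies with near-optimal gain when packets arrive at random (Section 8).

The running times depend very steeply on the accuracy. The results settle approximability and are not proposed as protocols.

## 2 Related Literature

Weitzman [31] solved the problem of one sender that must probe a channel before using it. The optional version was studied in [23] and later in [14, 10]. It is NP-hard [19] and has a PTAS [8, 19]. The closest result to ours is the recent PTAS of Beyhaghi, Han and Luqman [9] for selecting a prescribed number of channels. That is the case of a single resource in Theorem 7.1.

For richer constraints the known guarantees are constant factors. Examples are $1-1/e$ for matroids [12] and, with obligatory probing, $1/2$ for matchings [30] and $1-1/e$ for bipartite matchings [22]. We know of no earlier approximation scheme for costly probing under an independent set or matching constraint. For one sender with a queue, [23] obtains a factor close to $2/3$.

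Several tools are borrowed. Identity (1) follows Kleinberg, Waggoner and Weyl [26]. Lemma 5.5 adapts the block method of [11, 20] to moves with negative payoff. Rounding large values along the level sets of a potential is an idea of [19]. We also use color coding [3], shifting [6, 24], local ratio weights [7] and a shifted Lyapunov function [25]. The hardness proof uses perturbed grids in the manner of Marx [28]. A connection between vertex cover and the evaluation of formulas appears in [2].

## 3 System Model and Problem Definition

There are $n$ channels. Channel $v$ has a random value $X_v\ge0$, a probing cost $c_v\ge0$ and a backup value $m_v\ge0$. The values are independent, with explicitly given finite rational distributions. The model of [23] has $m_v=\mathbf E X_v$, and $m_v=0$ makes probing obligatory. The *feasible* sets of channels form a downward closed family containing all singletons.

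**Definition 3.1.** *A* **policy** *probes channels adaptively, paying $c_v$ to see $X_v$, and then selects a feasible set. A selected channel earns $X_v$ if it was probed. Otherwise it is a* **backup** *and earns $m_v$. A probed channel that is not selected is* **rejected**.

**Definition 3.2.** *The* **contribution** *$g_v$ is the expected earning of $v$ minus the expected cost paid for $v$. The* **gain** *is $\sum_v g_v$. The probability that $v$ is selected is denoted $x_v$.*

**Problem 1** (Saturated senders)**.** *For fixed $\epsilon>0$, compute in polynomial time a policy with gain at least $(1-\epsilon)\mathrm{OPT}$, where $\mathrm{OPT}$ is the maximum gain.*

Policies may be randomized and must run in polynomial time. We take $\epsilon$ small and allow losses of $O(\epsilon)$, which rescaling removes.

For unsaturated senders, the values are drawn afresh in each time slot and the channels are partitioned among the senders. Arrivals at sender $\ell$ are bounded and i.i.d. over slots, with mean $\lambda_\ell>0$. Each selected channel needs and removes one packet from its sender's queue. A policy is *stable* if the time average of the expected queue lengths is bounded.

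**Problem 2** (Unsaturated senders)**.** *Find a stable policy whose long-run gain per slot is close to the supremum $G_U$ over stable policies.*

**Faking a Channel:** To *fake* $v$ while running a policy is to hand the policy a private sample instead of probing $v$, and to omit $v$ from the selection. This does not change the law of what the policy sees. If the faked set is independent of the run, the gain becomes $\sum_v g_v\Pr[v\text{ is not faked}]$.

Hence an optimal policy has all $g_v\ge0$, and deleting channels lowers OPT by at most their contributions. If $c_v>\mathbf EX_v$, faking is better than probing, and we replace $X_v$ and $c_v$ by zero. So we assume $c_v\le\mathbf EX_v$.

**Indices:** The *index* $\sigma_v\ge0$ is the least solution of $\mathbf E(X_v-\sigma_v)^+=c_v$. Put $\kappa_v=\min(X_v,\sigma_v)$ and $z_v=X_v-\kappa_v$. We have $\mathbf Ez_v=c_v$, and the decision to probe $v$ is independent of $X_v$. Therefore

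$$\text{gain}=\mathbf E\Big[\sum_{v\text{ probed and selected}}\kappa_v+\sum_{v\text{ backup}}m_v-\sum_{v\text{ rejected}}z_v\Big].\tag{1}$$

Weitzman's policy selects at most one channel and has gain $\mathbf E\max_v\kappa_v$ [31, 26].

## 4 The Conflict Graph Problem

Here the links are the vertices of a graph, and each link has at most $k$ channels. Certain pairs of channels, on equal or adjacent links, *conflict*. A set is feasible if it contains no conflicting pair.

### 4.1 Roadmap and Main Results

**Definition 4.1.** *A class of graphs is a* **Baker class** *if for every $\alpha>0$ there is a $w_\alpha$ with the following property. Given a member with nonnegative vertex weights, one can delete in polynomial time at most an $\alpha$ fraction of the weight so that the rest has treewidth at most $w_\alpha$.*

Graphs that exclude a fixed minor form a Baker class [6, 13]. So do intersection graphs of given disks, of arbitrary radii, with bounded clique number (see [21]).

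**Theorem 4.1.** *Fix $k$ and a Baker class, and let $m_v=\mathbf EX_v$. Then Problem 1 has a randomized PTAS, which succeeds with high probability.*

The proof is an induction over a more general problem, in which an outside process affects prices and availability.

**Definition 4.2.** *A* **scenario problem** *of height $d$ and size $s$ has the following data.*

- *The channels form a rooted forest with at most $d$ levels. Conflicts join only ancestors to descendants.*
- *A token starts at the root of a separate tree with at most $s$ nodes. The policy may advance it at any time. It then moves to a random child, with given probabilities and independently of the channels.*
- *Probing is allowed only while the token is at one of the designated open nodes. Probing $v$ at node $\nu$ has a price $c_v(\nu)$, which may be negative.*
- *Each leaf has a set of permitted channels. The policy ends with the token at a leaf and selects a conflict-free permitted set.*
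- *Each channel has a mass $\mu_v\ge\max(\mathbf EX_v,m_v,\max_\nu|c_v(\nu)|)$. The total mass is $W$.*

**Lemma 4.2.** *For fixed $d,s,\epsilon$, a policy within $\epsilon W$ of optimal for a scenario problem can be computed in polynomial time, with exponentially small failure probability.*

*Proof of Theorem 4.1.* Let $\mu_v=m_v$, and weight each link by the mass of its channels. Delete at most half of the weight and color the rest properly with $w_{1/2}+1$ colors. Use the best channel of each link in the heaviest color as a backup. This shows $\mathrm{OPT}\ge W/(2k(w_{1/2}+1))$, so an additive error $O(\epsilon W)$ suffices.

Now delete an $\epsilon$ fraction of the original weight to reach treewidth $w_\epsilon$. Dvořák and Sereni [16, Theorem 28] show that deleting a further $\epsilon$ fraction leaves treedepth at most some $d_0(w_\epsilon,\epsilon)$. This means that the rest has a rooted forest with $d_0$ levels in which all edges of the graph join ancestors to descendants. The property is definable in monadic second order logic, so a lightest deletion set can be found in polynomial time [4]. The forest is found by trying all roots recursively.

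Since $g_v\le\mu_v$, the deletions cost at most $2\epsilon W$. Replace each link by a path through its channels, and apply Lemma 4.2 with $d=kd_0$ and $s=1$. □

### 4.2 Proof of Lemma 4.2

We use induction on $d$, the case $d=0$ being empty. Policies for different trees of the forest can run side by side, advancing the token when all of them ask for it. By faking, the optimum is the sum of the separate optima. So assume there is one tree, and scale so that $W=1$.

Three constants $\delta,\eta,\delta'$ will appear. We take $\eta$ sufficiently small in terms of $d,s,\epsilon,\delta$, and then $\delta'$ sufficiently small in terms of these and $\eta$. Each of the first three steps modifies the problem. The optimum drops by $O(\epsilon)$ at most, and policies can be translated back with loss $O(\epsilon)$.

**Step 1: Bounding the values.** Let $M=1/\epsilon$. Replace values above $M$ by zero, and lower $c_v(\nu)$ by

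$$\mathbf E[X_v;X_v>M]\cdot\Pr[v\text{ is permitted at the end}\mid\nu].$$

This rebate pays, in expectation, for every permitted value above $M$ that is probed. So the optimum does not drop.

To translate a policy back, treat such values as zero. If a permitted one has been seen at the end, select it alone. This forfeits only the earnings and rebated values of the other channels. The expected loss is at most

$$\sum_v\Pr[X_v>M]\sum_{u\ne v}(\mathbf EX_u+m_u)\le2\epsilon.$$

From now on $|c_v(\nu)|\le2\mu_v$.

**Step 2: Separating two scales.** Let $\delta_1=1/2$, and let $\delta_{j+1}$ be the $\delta'$ belonging to $\delta=\delta_j$. The masses of the subtrees rooted at all channels sum to at most $d$, and $\sum_v\mathbf EX_v\le1$. So there is a $j\le\lceil(d+1)/\epsilon\rceil$ such that, with $\delta=\delta_j$ and $\delta'=\delta_{j+1}$,

- the subtrees with mass in $(\delta',\delta]$ have total mass at most $\epsilon$, and
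- $\sum_v\mathbf E[X_v;\delta'<X_v\le\delta]\le\epsilon$.

Delete these subtrees and replace these values by zero.

Call a channel *top* if its subtree had mass above $\delta$. There are at most $d/\delta$ top channels, including the root. The other channels form subtrees of mass at most $\delta'$ and height at most $d-1$, which we call *branches*. Different branches do not conflict. A value in a branch is either at most $\delta'$ or above $\delta$, and in the second case it is a *peak*. The expected number of peaks is at most $1/\delta$.

Round top values and peaks down to multiples of $\epsilon\delta/d$. This loses at most $2\epsilon$. The *label* of a peak of $v$ records its rounded value, the top channels in conflict with $v$, and the leaves at which $v$ is permitted. The number $b$ of labels is bounded in terms of $d,s,\epsilon,\delta$. Let $p_v\in\mathbb R^b$ be the vector of label probabilities of $v$, so that $\|p_v\|_1\le\mu_v/\delta$.

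**Step 3: Detaching the peaks.** Define a *relaxed problem* as follows. Probing a branch channel $v$ reveals a value $Y_v$, distributed as $X_v$ given no peak, for which $v$ may be selected. Independently, the probe emits at most one label, with probabilities $p_v$. Each emitted label pays its value at the end, provided it is permitted and conflicts with no selected top channel. The optimum does not drop.

To translate back, draw $Y_v$ privately whenever $v$ has a peak. In a branch with peaks, select only the first peak, and only if its label pays. The loss is at most $3\delta'\sum_v\|p_v\|_1\le3\delta'/\delta\le\epsilon$.

We record two facts. In every process below, the payoff is at most $dM/\delta+3+\sum_vY_v+MN$ in absolute value, where $N$ counts labels. The conditional probabilities of labels sum to at most $1/\delta$, so $\mathbf EN^2\le3/\delta^2$. The payoff thus has $L^2$ norm at most some $C=O(dM/\delta)$. By Cauchy–Schwarz:

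**(F1)** Two such processes that can be coupled to agree except with probability $\beta$ have expected payoffs within $2C\sqrt\beta$.

Next, suppose some channels have $\sum p_v=\xi'$. Compare the multiset of their labels with a single draw that yields at most one label, with probabilities $\xi$.

**(F2)** The total variation distance is at most $\min(1,\|\xi'-\xi\|_1+\|\xi'\|_1^2)\le3\|\xi'-\xi\|_1+2\|\xi\|_1^2$.

**Step 4: Playing in rounds.** The *round game* is the relaxed problem played in at most $R=\lceil2/\eta\rceil$ rounds. Each round has three parts.

1. The policy adaptively probes branch channels of total mass at most $2\eta$, seeing only the values $Y_v$.
2. The sum of their vectors $p_v$ is rounded down to a vector $\xi$ of multiples of $\eta^3/b$. At most one label is drawn, with probabilities $\xi$.
3. The policy may make one *top move*: probe a top channel, advance the token, or end.

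**Claim 4.3.** *The optimum of the round game is at least that of the relaxed problem minus $O(\epsilon)$.*

*Proof.* We first delay an optimal relaxed policy $\pi$. In a round, follow $\pi$ as if no real probe emitted a label, until the probed mass reaches $\eta$ or $\pi$ asks for a top move. Then look at the labels. If there are none, carry on.

Otherwise, rewind $\pi$ to the first probe that emitted a label. Declare the channels probed after it *spoiled*. Also spoil unused branch channels until the round has used up mass between $\eta$ and $2\eta$, or none remain. From then on, fake the spoiled channels with fresh samples. Thus $\pi$ sees the correct law.

A spoiled channel $v$ causes an expected loss $O(\mu_v)$, and the expected number of rewinds is at most $1/\delta$. The loss is therefore $O(\eta/\delta)$. Every round uses up mass $\eta$, exhausts the branch channels, or makes a top move. So there are at most $1/\eta+d/\delta+s+2\le R$ rounds.

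The delayed policy needs only the multiset of labels in each round, since it can draw their origins from the conditional law. It can therefore play the round game. By (F2), the two processes can be coupled to agree except with probability $O(R\eta^2/\delta^2)=O(\eta/\delta^2)$. Now apply (F1). □

**Step 5: Fixing a public plan.** A *plan* is a decision tree for the public part of the round game. Each internal node $\nu$ is a round. It specifies a rounded vector $\xi_\nu$ and, for each result of the label draw, the top move, if any. It branches on that result and on the outcome of the move. Each leaf specifies the selected top channels.

We require at most $R$ rounds, $\|\xi_\nu\|_1\le2\eta/\delta$, and $\sum\|\xi_\nu\|_1\le1/\delta$ along each path. The number and size of the plans are bounded independently of $\delta'$. Let $a(P)$ be the expected payoff of plan $P$ from top channels and labels.

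A plan serves as the token's tree for each branch. A round is open if the original token is at an open node. A channel is permitted at a leaf if it was permitted originally and conflicts with no selected top channel. The values are the $Y_v$.

Given a policy for each branch, let $G$ be their total expected payoff. Define $D=(D_\nu)$ by

$$D_\nu=\Pr[\nu]\Big(\mathbf E\Big[\sum_{v\text{ probed at }\nu}p_v\ \Big|\ \nu\Big]-\xi_\nu\Big).$$

This measures how far the branches are from supplying the labels that the plan assumes. For multipliers $\lambda=(\lambda_\nu)$ with $\|\lambda\|_\infty\le1/\eta$, let

$$\Phi_P(\lambda)=\max\,(G+\langle\lambda,D\rangle),$$

the maximum being over the branch policies. Up to the constant $-\sum_\nu\Pr[\nu]\langle\lambda_\nu,\xi_\nu\rangle$, this is a sum of optima of scenario problems, one for each branch. In these problems the price of $v$ at $\nu$ is lowered by $\langle\lambda_\nu,p_v\rangle$. They have height at most $d-1$ and masses $(2+1/(\eta\delta))\mu_v$.

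**Claim 4.4.** *The optimum of the round game is at most $\max_P\big(a(P)+\min_\lambda\Phi_P(\lambda)\big)+O(\epsilon)$.*

*Proof.* Take a deterministic optimal policy. Once $Y=(Y_v)$ is fixed, its public behavior is a plan $P(Y)$. We show that letting the plan depend on $Y$ is worth little.

For each $P$ fix a minimizing $\lambda$. Let $V_P(\nu,\omega)$ be the sum of the optimal continuation payoffs of the branches at the lowered prices. Here $\omega$ lists the probed channels and their values.

Fix $P$ and one of its leaves. Run the policy with labels and top outcomes forced along the path to that leaf, for as long as its top moves agree with $P$. This run depends only on $Y$. At each branch probe, take $V_P(\nu,\omega)$ just after the probe and subtract its conditional mean given the past. Let $Z$ be the sum of these martingale differences.

The function $V_P$ is 1-Lipschitz in each observed value, so

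$$\mathbf EZ^2\le\sum_v\operatorname{Var}Y_v\le\delta'.$$

Let $Z^*$ be the maximum of $|Z|$ over all plans and leaves. Their number is bounded independently of $\delta'$, so $\mathbf EZ^*\le\epsilon$.

Now fix $Y$ and let $P=P(Y)$. Three Bellman inequalities hold:

- At a probe, $V_P$ is at least its conditional mean afterwards minus the lowered price.
- At the end of a round, $V_P$ is at least its average over the next nodes.
- At a leaf, $V_P$ is at least the earnings of the branches.

Telescope along each path and average over paths. Given $Y$, the branch payoff at the lowered prices is at most $V_P(\text{root},\emptyset)+Z^*$.

In each round the true sum of the vectors $p_v$ is within $\eta^3$ of $\xi_\nu$. So the branch payoff at the original prices is at most $\Phi_P(\lambda)+R\eta^2+Z^*$. Add $a(P)$ and take the expectation over $Y$. □

**Step 6: Computing a policy.** Let $P$ attain the maximum in Claim 4.4. For every $\lambda$ on a grid of mesh $\epsilon\delta$, solve the branch problems by induction, with total error $\epsilon$.

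We always have $\|D\|_1\le2/\delta$. So for every admissible $\lambda$, one of the computed solutions has $G+\langle\lambda,D\rangle\ge\min\Phi_P-O(\epsilon)$. By the minimax theorem, some mixture of them has

$$G-\|D\|_1/\eta\ge\min\Phi_P-O(\epsilon).$$

The weights of the mixture can be taken from a fine grid of constant size. Claim 4.4 gives $\min\Phi_P\ge-O(C)$, and $G\le4$. Hence $\|D\|_1=O(C\eta)$.

Let each branch independently draw a grid point from this mixture and use the corresponding policy. Make the top moves according to $P$. In the *ideal* process, labels are drawn from the vectors $\xi_\nu$, and the expected payoff is $a(P)+G$. The actual policy uses the labels really emitted. If they do not fit the plan, it advances to a leaf and selects nothing.

In the ideal process, let $\xi'_\nu$ be the sum of $p_v$ over the channels probed at $\nu$. Given $\nu$, the branches contribute to it independently, each at most its mass divided by $\delta$. So each coordinate has variance at most $\delta'/\delta^2$, and

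$$\sum_\nu\Pr[\nu]\,\mathbf E\big[\|\xi'_\nu-\xi_\nu\|_1\mid\nu\big]\le\|D\|_1+Rb\sqrt{\delta'}/\delta=O(C\eta).$$

By (F2), the two processes can be coupled to agree except with probability $O(C\eta+\eta/\delta^2)$. By (F1) and the two claims, the actual policy is within $O(\epsilon)$ of the relaxed optimum.

The algorithm tries all plans and mixtures, of which there are constantly many. Payoffs in the relaxed problem are $O(nM)$, so sampling identifies a candidate within $\epsilon$ of the best. Each branch receives constantly many recursive calls, and the recursion has depth $d$. □

## 5 The Problem with Few Simultaneous Transmissions

From now on backup values are arbitrary, and any number of channels may compete for one transmission. This section provides the subroutine for Sections 6 and 7.

### 5.1 Roadmap and Main Results

**Definition 5.1.** *In a* **$\rho$-small network**, *each channel belongs to one of $\rho$ classes and uses at most $\rho$ resources. Resources have positive integer capacities, and their total number is unrestricted. A set is feasible if it respects the capacities and its class counts lie in a given downward closed set of vectors, each with sum at most $\rho$.*

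**Theorem 5.1.** *For fixed $\rho$, Problem 1 has a PTAS on $\rho$-small networks. The contributions of the resulting policy and the law of its selection can be computed in polynomial time.*

Scale so that $\max(\mathbf E\max_v\kappa_v,\max_vm_v)=1$; if this quantity is zero, so is OPT. By (1), $1\le\mathrm{OPT}\le2\rho$, and an optimal policy has $\mathbf E\sum_{v\text{ rejected}}z_v\le2\rho$. The next three lemmas are reductions, each with loss $O(\epsilon)\mathrm{OPT}$.

**Lemma 5.2.** *We may assume that there are constantly many types, say $t$, and that a set is feasible exactly when its channels have distinct types forming a member of a given downward closed family.*

**Lemma 5.3.** *We may further assume that, apart from constantly many special channels, say $s$, all channels have $m_v=0$ and $\sigma_v\le1/\epsilon$. Special channels have $\mathbf E\kappa_v\le1$ and $m_v\le1$.*

**Definition 5.2.** *A* **finite search** *has $d$ ordered states and $n$ items, each usable once. Using item $v$ in a state $D$ where it is allowed pays $r_v(D)\le1$. The state then moves to $D'>D$ with probability $p_v(D,D')$, and otherwise stays at $D$. Write $q_v(D)=\sum_{D'>D}p_v(D,D')$. We require $r_v(D)\le0$ unless $q_v(D)=1$. Stopping pays $\phi(D)\ge0$.*

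**Lemma 5.4.** *The problem of Lemma 5.3 reduces to constantly many finite searches, with $d$ and $\max\phi$ bounded by constants.*

**Lemma 5.5.** *Such a finite search can be solved within an additive $\epsilon$ in polynomial time.*

These lemmas give polynomially many candidate policies. Each is a Markov chain with polynomially many states, which record a position in a tree of lists and constantly many retained channels with their values. We can therefore compute its contributions and the law of its selection exactly, and keep the best candidate. This proves Theorem 5.1.

### 5.2 Proof of Lemma 5.2

Give each channel a private resource of capacity one, and truncate all capacities $b_r$ at $\rho$. Hash the resources by a function $h$ from a universal family of polynomial size. Two channels *collide* if a resource of one and a different resource of the other have the same hash. A range of constant size makes the probability of each collision at most $\beta=\epsilon/\rho^2$.

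The type of a channel is its class together with the set of pairs $(h(r),b_r)$ over its resources. Allow a set of types if its class counts are allowed and each pair $(j,b)$ occurs in at most $b$ of its types. Allowed sets are feasible. Feasible sets without collisions are allowed.

Run an optimal policy, and call a probed channel *precious* if $z_v>1$. Fake a probe if its channel collides with an earlier precious channel. At the end, drop every selected channel that is not precious and collides with another selected channel. No collision remains.

The run is independent of $h$. Let $N$ count its precious channels, and let $N_v$ count those preceding $v$. Then $\mathbf EN\le3\rho$. In (1), dropping a channel loses at most $\kappa_v+1$, so dropping costs at most $2\beta\rho^2$ in expectation. Faking loses only $\kappa_v$, and only for selected channels. It costs at most

$$\beta\,\mathbf E\sum_{v\text{ probed and selected}}N_v\kappa_v\le\beta\,\mathbf EN\Big(2\rho+\sum_v\mathbf E[\kappa_v;\kappa_v>2]\Big),$$

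since $N_v$ is determined before $v$ is probed. The last sum is at most 2, because $\mathbf E\max\kappa_v\le1$ and $\Pr[\max\kappa_v\le2]\ge1/2$. The expected loss is $O(\epsilon)$, so some $h$ is good. We try them all. □

### 5.3 Proof of Lemma 5.3

In each type, declare the $\lceil1/\epsilon\rceil$ channels with the largest backup values special. If the type has further channels, take the special one with the least contribution to an optimal policy and fake it. It is then free to replace any nonspecial backup of that type. This loses at most $\epsilon\,\mathrm{OPT}$ and lets us set the nonspecial backup values to zero.

Let $L=1/\epsilon$, let $A$ be the set of nonspecial channels with $\sigma_v>L$, and put $J=\sum_{v\in A}\mathbf E[\kappa_v;\kappa_v>L]$. Form a new instance in which each $v\in A$ has cost zero and is conditioned on $X_v\le L$. By faking the outcomes above $L$ and using (1), its optimum is at least the old optimum minus $J$.

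Conversely, take a policy with gain $G\ge0$ in the new instance. First probe the channels of $A$ one by one. If a value exceeds $L$, select that channel alone and stop. Otherwise run the policy on the stored values. The scan stops with probability at most $\epsilon$, and $\mathbf E[X_v;X_v>L]-c_v=\mathbf E[\kappa_v;\kappa_v>L]$. So the gain is at least $(1-\epsilon)(J+G)$. □

### 5.4 Proof of Lemma 5.4

**Step 1: Making large outcomes binding.** Let $M_0=(s+1)(2t+1)/\epsilon$ and $M_{j+1}=M_j^3$. Consider a threshold $M=M_j$ such that no index lies in $(M,M^2]$. This excludes at most $s$ values of $j$.

Call $v$ *low* if $\sigma_v\le M$, and *high* otherwise. High channels are special. An outcome of a low channel is *binding* if $z_v>M$. An outcome of a high channel is *huge* if $X_v>M^2$.

For low $v$, put $u_v=X_v-z_v\mathbf 1[z_v>M]\le2M$ and $\bar c_v=\mathbf E[z_v;z_v\le M]$. For high $v$, put $u_v=\kappa_v$ and $\bar c_v=0$. As in (1), the gain is the expectation of the *score*

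$$\sum_{\text{probed and selected}}u_v+\sum_{\text{backup}}m_v-\sum_{\text{probed}}\bar c_v-\sum_{\substack{\text{rejected, and}\\ \text{binding or huge}}}z_v.$$

The *tame game* uses this score and has three more rules.

1. A low channel may be probed only if it can feasibly be added to the channels with binding outcomes so far.
2. The final selection contains all binding outcomes.
3. A huge outcome of $v$ instead ends the game at once, with final reward $\max(\kappa_v-y,-z_v)$. Here $y$ is the least total $z$ of binding outcomes whose removal makes room for $v$.

Every tame policy can be carried out with at least its tame score. Conversely, follow an optimal policy $\pi$, faking the probes that rule 1 forbids. There are three cases.

Suppose the game ends with a huge outcome of $v$. If $\pi$ selects $v$, it rejects binding outcomes with total $z$ at least $y$. So the loss is at most $2tM+\sum_{u\ne v,\ u\text{ high}}\kappa_u$. Since $\Pr[X_v>M^2]\le M^{-2}$, this case costs at most $s(2tM+s)/M^2\le\epsilon$ in expectation.

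Suppose there is no huge outcome and $\pi$ rejects no binding outcome. Then $\pi$ selects no faked channel, and we copy its selection without loss.

In the remaining case, select just our binding outcomes. Let $Z>M$ be the largest $z_v$ rejected by $\pi$. Let $Y\le sM^2$ be the sum of $\kappa_v$ over the special channels that $\pi$ probes. The loss is at most $(2tM+Y-Z)^+$. Distinguishing $Y>M$ from $Y\le M$, this is at most

$$(2t+1)\big(Y\,\mathbf 1[M<Y\le M^3]+Z\,\mathbf 1[M<Z\le M^3]\big).$$

The definitions of $Y$ and $Z$ do not involve $M$. We have $\mathbf EY\le s$, and (1) gives $\mathbf EZ\le t/\epsilon+s$. The intervals $(M_j,M_j^3]$ are disjoint. So among constantly many thresholds, one makes the expected loss at most $\epsilon$. We try them all.

**Step 2: Rounding.** Let $\eta=\epsilon/((s+1)t)$. Round the values $u_v$ of non-huge outcomes down to multiples of $\eta$, losing at most $\epsilon$. It remains to round the unbounded numbers $z_v$ of binding outcomes.

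Credit the reward of rule 3 in expectation when the high channel $v$ is probed. The credit is

$$f_v(y)=\mathbf E[\max(\kappa_v-y,-z_v);X_v>M^2]\le1,$$

a convex nonincreasing function of $y$. Optimal continuation payoffs in the tame game lie in $[0,B]$, where $B=tM^2+s$. So an optimal tame policy probes $v$ only when $f_v(y)\ge-B$. Define

$$\psi_v(y)=\min\big(B+2,\ f_v(0)-f_v(y)\big),\qquad\Psi=\sum_{v\text{ high}}\psi_v.$$

These functions are concave, nondecreasing and bounded. Replace each possible binding $z$ by the largest possible binding $\hat z$ with the same value of $\lfloor\Psi/\eta\rfloor$. Only constantly many numbers $\hat z$ occur.

This raises $y$ to some $\hat y$. By concavity $\Psi(\hat y)\le\Psi(y)+t\eta$, and hence $\psi_v(\hat y)\le\psi_v(y)+t\eta$. Whenever the optimal policy probes $v$, we have $\psi_v(y)\le B+1$, so the cap in $\psi_v$ is not reached at $\hat y$. Thus $f_v(y)-t\eta\le f_v(\hat y)\le f_v(y)$. The loss is at most $st\eta\le\epsilon$, and rounding never overstates a payoff.

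Let the state record the best rounded value in each type, the rounded data of the binding outcomes, and the set of probed special channels. Add an end state for huge outcomes. There are constantly many states, and changes of state are acyclic. A probe pays $-\bar c_v$ or $f_v(\hat y)$, and probing a special channel always changes the state. Stopping pays the best rounded selection allowed by rule 2. This is a finite search. □

### 5.5 Proof of Lemma 5.5

Let $H=d+\max\phi$. Let $V(D,U)\in[0,H]$ be the optimum from state $D$ with the set $U$ of items available. It is monotone in $U$. Fix a large $\Lambda$ and then a small $\gamma$.

In a *block tree*, each internal node has a state $D$ and a list of items, used in order until the state changes. Its children correspond to the resulting states, including $D$. Lists on a common path are disjoint, and leaves stop.

Let $P(D'),Q,R$ be the sums of $p_v(D,D'),q_v(D),r_v(D)$ over a list. Each list must be a singleton or *light*, meaning that $Q\le2\gamma$ and all its payoffs are nonpositive. The *nominal value* of a leaf is $\phi(D)$, and that of an internal node is

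$$\tilde V=\max\Big(\phi(D),\ R+\sum_{D'>D}P(D')\tilde V_{D'}+(1-Q)\tilde V_D\Big)\in[0,H],$$

where subscripts denote children. We stop wherever $\phi(D)$ attains the maximum. Each item of a light list is reached with probability at least $1-Q$. So the true value falls short of the nominal value by at most $4\gamma^2H$ per level.

*A good tree exists.* From $(D,U)$, list the items $v_1,v_2,\dots$ that an optimal policy uses while the state remains $D$. End the list when the policy stops or when $\sum q_{v_i}(D)\ge\Lambda$. Let $U_i$ be the items left after step $i$, and let $V_i=V(D,U_i)$. Then

$$V_{i-1}-V_i=r_{v_i}(D)+\sum_{D'}p_{v_i}(D,D')\big(V(D',U_i)-V_i\big).\tag{2}$$

Give step $i$ the weight $q_{v_i}(D)+\sum_{D'}(V(D',U_{i-1})-V(D',U_i))$. The total weight is at most $A=\Lambda+1+dH$. Cut the sequence greedily into at most $3A/\gamma$ lists, each a singleton or of weight at most $\gamma$. Summing (2) over a list $a+1,\dots,b$ gives $R\ge-H$ and

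$$V_a\le R+\sum_{D'}P(D')V(D',U_b)+(1-Q)V_b+\gamma^2.$$

Attach recursively a tree for each $(D',U_b)$ with $D'>D$. The result has depth at most $3Ad/\gamma$. Its nominal value is at least $V(D,U)-d(3A\gamma+He^{-\Lambda})$.

*It can be found approximately.* Enumerate the shape of the tree and its singletons. Process the items one at a time. An item may join any set of light lists where it is allowed and has nonpositive payoff, provided it occurs at most once on each path.

Round each $p$ and $r$ toward zero to a multiple of $\gamma^2/(dn)$. Keep one partial assignment for each vector of rounded sums, discarding those where a light list has rounded $Q>\gamma$ or $R<-H$. There are polynomially many vectors. One surviving assignment matches the good tree within $\gamma^2/d$ in every $P(D')$ and $R$. This changes the nominal value by $O(H\gamma^2)$ per level.

The total error is $O(dAH\gamma+dHe^{-\Lambda})$, which is at most $\epsilon$ for suitable $\Lambda$ and $\gamma$. □

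## 6 The Unit Disk Problem

The nodes are now points in the plane, each with a given number of radios. A channel has a sender, a receiver within distance one of the sender, and one of $F$ frequencies. It occupies one radio at each end. At *range* $R$, two channels on the same frequency conflict if their senders are at distance less than $R$.

**Theorem 6.1.** *Fix $F$ and $\epsilon,\delta>0$. In polynomial time we can compute a policy that is feasible at range 1 and has at least $1-\epsilon$ times the optimal gain at range $1+\delta$.*

*Proof.* Let $J=\lceil2/\epsilon\rceil$. For $0\le j<J$, delete the channels whose sender has a coordinate in $[3j,3j+3)$ modulo $3J$. Each channel is deleted for at most two values of $j$. So some $j$ preserves a $1-\epsilon$ fraction of the optimal contributions. The remaining senders lie in squares, and channels of different squares neither conflict nor share a node.

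Divide a square into constantly many cells of diameter at most $\delta/2$. The class of a channel is its frequency together with its sender's cell. Allow at most one channel per class, and forbid two classes of equal frequency whose cells are at distance less than one. With the nodes as resources, this is a $\rho$-small network for a constant $\rho$.

Its feasible sets are feasible at range 1, and they include every set in the square that is feasible at range $1+\delta$. Apply Theorem 5.1 to each square, and take the best $j$. □

With complete information, weighted independent set in disk graphs has a PTAS with no slack [17]. With costly information it does not.

**Theorem 6.2.** *There is an $\epsilon_0>0$ such that approximating OPT at range 1 within a factor $1-\epsilon_0$ is NP-hard. This holds with one frequency, values in $\{0,1\}$, $m_v=\mathbf EX_v$, no shared nodes, and at most 28 channels in any feasible set.*

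The gain of a policy on these instances can be estimated by sampling. So Problem 1 has no PTAS at range 1 unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

*Proof.* Take a cubic graph with vertices $1,\dots,N$, edges $1,\dots,3N/2$ and minimum vertex cover size $\tau$. Estimating $\tau/N$ within some constant additive error is NP-hard [1].

Color the graph properly with four colors. Let $f_i(e)$ be the endpoint of edge $e$ with color $i$, or 0 if there is none. Add an index $e=0$ with $f_1(0)=-1$ and $f_2(0)=f_3(0)=f_4(0)=0$. Define $h_0(e)=e$, $h_{10}(e)=-e$, $h_{2i}(e)=f_i(e)$ for $1\le i\le4$, and $h_j(e)=0$ for odd $j$.

**The construction.** Each sender is placed at a *site* plus $\eta$ times an integer *offset*, where $\eta=1/(100N^2)$. There are 28 sites.

| Sites | Offsets |
|---|---|
| $(j,2)$, $0\le j\le10$ | $(e,h_j(e))$ for each index $e$ |
| $(j,0)$, $0\le j\le10$ | $(-e,h_j(e))$ for each index $e$ |
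| $(j,1)$, $j\in\{0,10\}$ | $(0,h_j(e))$ for each index $e$ |
| $(2i,1)$, $1\le i\le4$ | $(0,0)$, and $(0,v)$ for each vertex $v$ of color $i$ |

The channel of a vertex is *good*, with value 1, with probability $p$, and otherwise has value 0. It costs $p^2$. Every other channel has value 1 surely and costs nothing.

Senders at one site conflict. Senders at sites more than one unit apart do not. At horizontally adjacent sites, two senders are compatible exactly when the first offset coordinate of the left one is at most that of the right one. Indeed, in that case their distance is at least one. Otherwise its square is at most $(1-\eta)^2+16N^2\eta^2<1$. The same holds vertically for second coordinates.

Suppose a feasible set fills all 28 sites. The indices at the 24 boundary sites are then nondecreasing clockwise, so they all equal one $e$. The second offset coordinate at $(2i,1)$ is forced to be $f_i(e)$. Thus $e\ne0$, and the set consists of the two endpoints of $e$ and 26 sure channels. Conversely, every edge gives such a feasible set. The index 0 gives a feasible set of 27 sure channels.

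**The optimum.** Say a run *succeeds* if both endpoints of some edge are probed and good. Earnings of 27 are always available, and 28 is available after success. Without success they are at most $27+p$.

Let $S$ be the set of vertices that a policy probes, and let $\mathrm{cov}(S)$ count the edges it covers. When the first endpoint of an edge is about to be probed, both endpoints are good with conditional probability $p^2$. So success has probability at most $p^2\,\mathbf E\,\mathrm{cov}(S)$. Adding one vertex per uncovered edge to $S$ gives a cover, so $\mathrm{cov}(S)-|S|\le3N/2-\tau$. Hence

$$\mathrm{OPT}\le27+p+p^2(3N/2-\tau).$$

Conversely, probe a minimum cover and then the neighbors of its good vertices. The expected cost is at most $p^2(\tau+3pN)$. By inclusion–exclusion, success has probability at least $\frac32Np^2-\frac94N^2p^4-3Np^3$.

Take $p=1/\lceil\sqrt{N/\alpha}\rceil$ for a small constant $\alpha$. As $N\to\infty$,

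$$\mathrm{OPT}=27+\alpha(3/2-\tau/N)+O(\alpha^2)+o(1).$$

An approximation within a factor $1-\alpha^2$ therefore determines $\tau/N$ within $O(\alpha)$. □

## 7 The Shared Resource Problem

Now channel $v$ uses a set $e_v$ of at most $k$ resources. A set is feasible if it uses each resource $r$ at most $b_r$ times. The *resource graph* joins two resources if some channel uses both. If the resources are nodes and the capacities count radios, the feasible sets are the $b$-matchings. Any number of channels may lie on one link.

### 7.1 Roadmap and Main Results

Fix a subgraph-closed class $\mathcal G$ with *strongly sublinear separators*. This means that for some $\alpha>0$, its $N$-vertex members have balanced separators of size $O(N^{1-\alpha})$. Planar graphs and graphs excluding a fixed minor are examples.

**Theorem 7.1.** *For fixed $k$ and resource graphs in $\mathcal G$, Problem 1 has a PTAS. The capacities and backup values are arbitrary.*

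Given numbers $a_v\ge0$ with sum $A$, put $w_r=\sum_{v:r\in e_v}a_v$ and $\theta_v=\max_{r\in e_v}w_r$, with $\theta_v=0$ if $e_v$ is empty. Call a policy *bounded* if $g_v\le a_v+k\theta_vx_v$ for all $v$.

When several policies are run in turn, the *nominal* selection of each is its selection before faked channels are omitted.

**Lemma 7.2** (Decomposition)**.** *Suppose all capacities are at most $B$. There is a $\rho(B)\ge k$, depending also on $\mathcal G,k,\epsilon$, such that we can compute in polynomial time $\lceil1/\epsilon\rceil$ ordered families of disjoint groups of channels with these properties.*

1. *A feasible set has at most $\rho(B)$ channels in any group.*
2. *For every bounded policy with all $g_v\ge0$, the groups of some family have total contribution at least $(1-\epsilon)\sum_vg_v-\epsilon A$.*
3. *Give each group of a family a bounded policy. Run them independently in order, faking each channel that shares a resource with an earlier nominal selection. The result is feasible, and its gain is at least the sum of their gains minus $\epsilon A$.*

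### 7.2 Proof of Lemma 7.2

We first show the following. *For each $\xi>0$, given a graph in $\mathcal G$ with a vertex cover $H$, we can delete at most $\xi|H|$ vertices so that each component has only constantly many vertices of $H$.*

The class has bounded expansion [15], so the vertices outside $H$ have $O(|H|)$ distinct neighborhoods [29]. It also excludes some $K_{s,s}$. Keep at most $s$ outside vertices with each neighborhood, which leaves $O(|H|)$ vertices. Recursive separation [27], using separators within a logarithmic factor of optimal [18], deletes at most $\xi|H|/s$ of them and leaves components of constant size.

A neighborhood shared by more than $s$ vertices has fewer than $s$ members. If a deleted outside vertex has such a neighborhood, delete that neighborhood instead. Each omitted vertex is now isolated or joins the component of a retained twin. This proves the statement.

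Channels with no resources become singleton groups. Discard the other channels with $\theta_v=0$, since they have $g_v\le0$ under a bounded policy. For the rest, choose as *anchor* a resource attaining $\theta_v$.

Let $\beta=1+kB$. For any policy and any set of channels that use a common resource and have $\theta_v\le\Theta$,

$$\sum_v(a_v+k\theta_vx_v)\le\beta\Theta.\tag{3}$$

Put $J=\lceil1/\epsilon\rceil$ and $\Gamma=2k^2B\beta/\epsilon$. The *level* of $v$ is $\lfloor\log_\Gamma\theta_v\rfloor$. For family $j$, delete the levels congruent to $j$ modulo $J$. For some $j$ this removes at most an $\epsilon$ fraction of the contributions. Each remaining run of consecutive levels is a *band*.

Within a band, join the anchor of each channel to its other resources. This graph is in $\mathcal G$, and the set $H$ of anchors covers it. Apply the statement above with $\xi=\epsilon/(k\beta\Gamma^J)$, and delete all channels of the band that use a deleted resource. By (3), this removes contribution at most $\xi\beta\Gamma^J\sum_{r\in H}w_r$. Different bands have different anchors, and $\sum_rw_r\le kA$. So the total is at most $\epsilon A$.

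Group the surviving channels of each band by the component of their anchor. Each group has constantly many anchors, and groups in one band share no resource. Properties 1 and 2 follow.

Order the groups from the highest band down. Suppose $u$ is nominally selected and $r\in e_u$. In the $i$th band below that of $u$, the channels using $r$ lie in one group and have $\theta_v\le\theta_u\Gamma^{-i}$. By (3), the faking caused by $u$ costs at most $2k\beta\theta_u/\Gamma$. All surviving channels with a given anchor lie in one group, so $\sum_ux_u\theta_u\le B\sum_rw_r\le kBA$. The expected loss is at most $\epsilon A$. □

### 7.3 Proof of Theorem 7.1

**Step 1: Bounded capacities.** Write $u\sim v$ if $u$ and $v$ share a resource. For $v=1,\dots,n$ define

$$y_v=\sum_{u<v,\ u\sim v}a_u,\qquad a_v=\max\{0,\ m_v-y_v,\ \mathbf E(X_v-y_v)^+-c_v\}.$$

Then $a_v$ is the largest possible value of $g_v-y_vx_v$. Since $y_v\le k\theta_v$, every policy is bounded.

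Also $A\le\mathrm{OPT}$. To see this, visit $v=n,\dots,1$. If no resource of $v$ has been used, play the option attaining $a_v$; after a probe, select $v$ when $X_v>y_v$. Let $\alpha_v$ be the probability that $v$ is played. The gain is

$$\sum_v(\alpha_va_v+y_vx_v)=\sum_ua_u\Big(\alpha_u+\sum_{v>u,\ v\sim u}x_v\Big)\ge A.$$

Solve each group by Theorem 5.1 and combine the policies by Lemma 7.2. The best family gives $(1-O(\epsilon))\mathrm{OPT}$. Nominal selections are independent across groups, so $g_v$ and $x_v$ of the combined policy can be computed exactly.

**Step 2: Meeting large capacities in expectation.** Let $B_0=1$ and $B_{i+1}=B_i+\lceil4k\rho(B_i)/\epsilon^3\rceil$. For some $i<\lceil k/\epsilon\rceil$, deleting the channels that use a capacity in $(B_i,B_{i+1}]$ loses at most $\epsilon\,\mathrm{OPT}$. Call the resources with capacity above $B_{i+1}$ *large*.

Guess $i$, and a number $G$ between $1-\epsilon$ times the new optimum and that optimum. The optimum lies between the best one-channel gain and $n$ times it, so polynomially many guesses suffice.

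Let $L_r=\sum_{v:r\in e_v}x_v$. Take positive weights $\omega_0$ and $\omega_r$, for large $r$, that sum to one. Consider maximizing

$$\omega_0\,\text{gain}/G-\sum_{r\text{ large}}\omega_rL_r/b_r$$

subject only to the small capacities. This is an instance of Step 1: subtract a toll from $X_v$ and $m_v$, take positive parts, and never select a channel for value zero. Its optimum is at least $\omega_0-\sum_r\omega_r$. So we can find a policy with nonnegative gain and

$$\omega_0(\text{gain}/G-1)+\sum_r\omega_r(1-L_r/b_r)\ge-\epsilon.$$

The terms in parentheses are $O(n)$ in absolute value. Multiplicative weights [5] therefore yields, after polynomially many calls, a mixture with gain at least $(1-2\epsilon)G$ and $L_r\le(1+2\epsilon)b_r$.

Fake the channels with negative contribution, and do nothing with probability $3\epsilon$. Now $L_r\le(1-\epsilon)b_r$.

**Step 3: Meeting them always.** Apply Lemma 7.2 to the small resources, with $a_v$ equal to the contributions of this last policy. Give each group an independent copy of the policy, with all channels outside the group faked. These policies are bounded.

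Write $\rho=\rho(B_i)$. In addition to the rule of the lemma, fake $v$ if the earlier nominal selections use some large $r\in e_v$ more than $b_r-\rho$ times. All capacities are then respected.

The nominal load on $r$ is a sum of independent terms in $[0,\rho]$, with mean at most $(1-\epsilon)b_r$. By Chebyshev's inequality, it exceeds $b_r-\rho$ with probability at most $4\rho/(\epsilon^2b_r)\le\epsilon/k$. So the extra faking loses at most an $\epsilon$ fraction of each contribution.

Discard guesses for which Step 2 misses its bounds. For the others, the resulting lower bound on the gain is computable for every family, and we take the largest. □

## 8 The Unsaturated Sender Problem

For a one-slot policy, let $x_\ell$ be the sum of $x_v$ over the channels of sender $\ell$. Call a vector of rates *feasible* if it equals $(x_\ell)$ for some such policy.

**Theorem 8.1.** *Fix $\epsilon,\gamma\in(0,1]$. Take a network as in Theorem 7.1 in which $(1+\gamma)\lambda$ is feasible. For every $V>0$ there is a stable policy with long-run gain at least $(1-\epsilon)G_U-C/V$, where $C$ depends only on $n$ and the bound on arrivals. It takes polynomial time per slot and need not know $\lambda$.*

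*The same holds for the networks of Theorem 6.1, with $G_U$ and feasibility of rates taken at range $1+\delta$.*

For one sender at any fixed load below one, this raises the factor $2/3$ of [23] to $1-\epsilon$ under i.i.d. arrivals.

*Proof.* Let $G(\lambda')$ be the maximum gain of a one-slot policy with rates $\lambda'$. This function is concave. It is nonnegative, since any law of selections can be produced without probing. The average of the first $T$ slots of a stable policy is a one-slot policy whose rates tend to $\lambda$. Hence $G_U\le G(\lambda)$.

Let $\Theta$ be $n$ plus $V$ times the largest possible value or backup value. Let $Q_\ell$ be the current queue lengths. Give each channel $v$ of sender $\ell$ the value, backup value and cost

$$(VX_v+Q_\ell-\Theta)^+,\qquad(Vm_v+Q_\ell-\Theta)^+,\qquad Vc_v.$$

Run the approximation scheme with accuracy $\eta=\epsilon\gamma/4$, never selecting a channel for value zero. A sender with fewer than $n$ packets does not transmit, so no queue underflows. For every feasible $\lambda'$, the gain $g$ and the rates $x_\ell$ in this slot satisfy

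$$Vg+\sum_\ell(Q_\ell-\Theta)x_\ell\ge(1-\eta)\Big(VG(\lambda')+\sum_\ell(Q_\ell-\Theta)\lambda'_\ell\Big).$$

Let $\Delta$ be the conditional expected change of $\frac12\sum_\ell(Q_\ell-\Theta)^2$ in the slot. Then $\Delta\le C+\sum_\ell(Q_\ell-\Theta)(\lambda_\ell-x_\ell)$, and so

$$\Delta-Vg\le C-(1-\eta)VG(\lambda')+\sum_\ell(Q_\ell-\Theta)\big(\lambda_\ell-(1-\eta)\lambda'_\ell\big).$$

First take $\lambda'=(1+\gamma)\lambda$. Every $Q_\ell$ then has a negative coefficient, and summing over slots proves stability.

Next take $\lambda'=\lambda/(1-\eta)$, which makes the last sum vanish. Concavity and nonnegativity give $G(\lambda')\ge(1-2\eta/\gamma)G(\lambda)$. Summing over slots proves the bound on the gain. □

## 9 Conclusions

Probing and transmission can be jointly optimized to any fixed accuracy in planar, geometric and resource-sharing networks. The cost of information does change what can be approximated: on unit disk graphs, a slack in the range becomes necessary.

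Three questions remain open. Theorem 4.1 uses $m_v=\mathbf EX_v$ and a bounded number of channels per link, and we do not know whether these assumptions can be dropped. Dense networks with unbounded ratios between ranges are not covered. Finally, it would be valuable to obtain the same guarantees with a moderate dependence on $\epsilon$.
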